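\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\brho}{{\boldsymbol{\rho}}}
\DeclareMathOperator{\lng}{long}
\DeclareMathOperator{\sht}{short}

\begin{document}

\title{The second term of the critical probability for\\ bootstrap percolation with recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In bootstrap percolation with recovery, a healthy site of the $n\times n$ grid becomes infected when it has at least two infected neighbours, and an infected site recovers when it has none. Coker and Gunderson proved that the critical density of a random initial infection is $\sqrt{(\lambda+o(1))/\log n}$, for an explicit constant $\lambda$, and asked for further terms in the expansion. It is shown here that the critical density is
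\[
\sqrt{\frac{\lambda}{\log n}}-\frac{\mu}{2\log n}+O\big((\log n)^{-1-\varepsilon_0}\big)
\]
for some $\varepsilon_0>0$, where $\mu\approx1.64$ is given by an explicit integral. One part of $\mu$ comes from pairs of infected sites near the corners of a growing rectangle, and the other from clusters of three infected sites.
\end{abstract}

\section{Introduction}\label{S:intro}

In $2$-neighbour bootstrap percolation, each site of a graph is healthy or infected, and at every time step the healthy sites with at least two infected neighbours become infected. Processes of this kind go back to Chalupa, Leath and Reich \cite{CLR}. When the sites are infected at the outset independently with probability $p$, the basic problem is to find how large $p$ must be for the infection to be likely to take over the graph. This paper concerns a version of the process in which infected sites can recover, and the threshold is located up to and including its second term.

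For the usual process on $[n]^2$, the order of the critical probability was found by Aizenman and Lebowitz \cite{AL}, and Holroyd \cite{Hol} showed that it equals $(\pi^2/18+o(1))/\log n$. By work of Gravner and Holroyd \cite{GH}, Gravner, Holroyd and Morris \cite{GHM}, and Hartarsky and Morris \cite{HM}, the second term is negative and of order $(\log n)^{-3/2}$. Its constant was identified by Hartarsky and Teixeira \cite{HT}, who did the same for Frob\"ose bootstrap percolation. Even the order of the second term is sensitive to the rule, as was shown by Hartarsky \cite{Har}. For a wide class of rules without recovery, including some whose growth needs several nearby infected sites, Duminil-Copin and Hartarsky \cite{DH} established a sharp first term.

The following rule was introduced by Coker and Gunderson \cite{CG}. Write $B_k(A)$ for the set of sites within $\ell_1$ distance $k$ of $A$.

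\begin{definition}
The \emph{recovery update rule} takes a set $X\subseteq\Z^2$ to
\[
\cR(X)=\{\mathbf{x}\in\Z^2:\ |B_1(\mathbf{x})\cap X|\ge2\}.
\]
A set $X\subseteq[n]^2$ \emph{percolates} if $\cR^t(X)=[n]^2$ for some $t$. Let $I(n,p)$ be the probability of percolation when sites belong to $X$ independently with probability $p$, and set $p_c([n]^2,\cR)=\inf\{p: I(n,p)\ge1/2\}$.
\end{definition}

The sets $\cR^t(X)$ need not increase with $t$, but they do increase with $X$, so $I(n,p)$ is increasing in $p$. Solitary infected sites vanish at once, and growth is driven by pairs of sites that share an edge or a corner.

For $x>0$, put $u=e^{-x}$ and $v=u^4$, and let $\beta=\beta(x)\in(0,1)$ be the unique positive root of
\begin{equation}\label{E:F}
F(z)=z^3-(1-v)z^2-v(1-v)z-v^2(1-u^3)=(z-1)(z^2+vz+v^2)+u^{11}.
\end{equation}
Set $g(x)=-\log\beta$ and $\lambda=\int_0^\infty g(x)\,dx$. The main theorem of \cite{CG} is that percolation has a sharp threshold at
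\[
p_c([n]^2,\cR)=\sqrt{\frac{\lambda}{\log n}}+\frac{o(1)}{\sqrt{\log n}},
\]
and that paper ends with the problem of finding further terms. No better estimate appears to have been given since.

To describe the next term, set
\[
r=\frac{v}{\beta},\qquad \Sigma=1+r+r^2,\qquad
\Delta=\frac{F'(\beta)}{\beta(1-\beta)}=\frac{\beta\Sigma}{1-\beta}-2-r>0,
\]
and define the following functions of $x$:
\begin{align*}
\omega&=\frac{11+7r+3r^2}{\Delta}, & \tau&=\frac{18+16r+6r^2}{\Delta^2},\\
f&=\sqrt{(2+\sqrt2)(\omega+\tau)}, & g_1&=\frac{x}{\Delta}\Big(47+27r+7r^2-\frac{15\Sigma}{\beta}\Big).
\end{align*}
Finally, let
\[
\mu=\int_0^\infty\big(f(x)-g_1(x)\big)\,dx .
\]
It is proved below that $0<\mu<\infty$. Numerical integration, which is not used in any proof, gives $\lambda\approx0.078$ and $\mu\approx1.64$.

\begin{theorem}\label{T:main}
There is a constant $\varepsilon_0>0$ such that, for every sequence $p(n)$ in $(0,1)$,
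\[
I(n,p(n))=
\begin{cases}
1-o(1)&\text{if } p(n)\ge\sqrt{\dfrac{\lambda}{\log n}}-\dfrac{\mu}{2\log n}+(\log n)^{-1-\varepsilon_0},\\[12pt]
o(1)&\text{if } p(n)\le\sqrt{\dfrac{\lambda}{\log n}}-\dfrac{\mu}{2\log n}-(\log n)^{-1-\varepsilon_0}.
\end{cases}
\]
\end{theorem}

\begin{corollary}\label{C:main}
As $n\to\infty$,
\[
p_c([n]^2,\cR)=\sqrt{\frac{\lambda}{\log n}}-\frac{\mu}{2\log n}+O\big((\log n)^{-1-\varepsilon_0}\big).
\]
\end{corollary}

The two parts of $\mu$ have different origins. The function $f$ accounts for the possibility that a blocked side of a growing rectangle is released after an adjacent side has advanced. This is the effect behind the second terms in \cite{GH,HT}, and the factor $2+\sqrt2$ was first found by Hartarsky and Teixeira \cite{HT}, from a Perron--Frobenius eigenvalue. Here it is obtained by inclusion--exclusion over sinks, a classical device for counting acyclic structures \cite{CF,Sta}. The function $g_1$ has no counterpart in the usual process. A critical rectangle has area of order $p^{-4}$, so it contains about $1/p$ clusters of three sites, and their effect is of the same order as that of $f$.

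Several other ideas are borrowed. The comparison with independent pairs and the function $g$ are from \cite{CG}. The decomposition of a spanned rectangle into small steps and large mergers, and the variational problem behind the potential in Section~\ref{S:ub}, are due to Holroyd \cite{Hol}; steps whose size depends on the scale were used in \cite{GHM,HM}. The principle that non-local growth can be discarded before any exact calculation is made is that of \cite{HT}.

The paper is arranged as follows. In Section~\ref{S:seeds}, the process is described in terms of small clusters, and the probability of each pattern of gaps in a strip is found. Section~\ref{S:corners} treats the simultaneous growth of the four sides of a rectangle. The two halves of Theorem~\ref{T:main} are proved in Sections~\ref{S:lb} and~\ref{S:ub}.

\subsection{Notation}

Distances are in the $\ell_1$ norm. A set is \emph{$k$-connected} if it is connected when sites at distance at most $k$ are joined. A rectangle $R$ with $a$ columns and $b$ rows has $\dim(R)=(a,b)$ and $\phi(R)=a+b$, and its side lengths are $\sht(R)\le\lng(R)$. The smallest rectangle containing $R\cup S$ is $R\vee S$. If $d(R,S)\le2$, then
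\begin{equation}\label{E:join}
\phi(R\vee S)\le\phi(R)+\phi(S),\qquad \dim(R\vee S)\le\dim(R)+\dim(S)+(1,1).
\end{equation}

Unless stated otherwise, $X$ contains each site of $\Z^2$ independently with probability $p$. Fix a sufficiently small absolute constant $\eta>0$ and set
\[
\ell=\log(1/p),\quad \delta=p^{\eta},\quad x_0=p\delta,\quad L=\lceil\delta^{-3}\rceil,\quad T_0=\lceil\delta^{-6}/p\rceil,\quad N=\lceil4\ell/p^2\rceil,
\]
and $M(p)=\lambda/p^2-\mu/p$. The positive constants $C$ and $c$, and those implicit in $O(\cdot)$, may change from line to line but do not depend on $\eta$. Thus $\eta$ can be chosen so that each of the finitely many factors $\delta^{-C}$ below is at most $p^{-1/100}$. It is always assumed that $p$ is small in terms of $\eta$. Write
\[
\hat g=g+pg_1\qquad\text{and}\qquad \nu_j=r^{j-2}/\Delta\quad(1\le j\le 4),
\]
so that $\omega=11\nu_2+7\nu_3+3\nu_4$.

\subsection{Probabilistic tools}

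For increasing events $E_1,\dots,E_k$ depending on finitely many independent Bernoulli variables, Harris's Lemma \cite{Harris} states that they all occur with probability at least $\prod\prob(E_i)$. The van den Berg--Kesten (BK) inequality \cite{BK} states that they occur disjointly with probability at most $\prod\prob(E_i)$. The following variant is proved by the splitting argument of \cite{BK}.

\begin{lemma}\label{L:split}
Let $\cA$ be a finite family of finite sets of sites, and let $\mathfrak F$ be a collection of subfamilies of $\cA$, each consisting of pairwise disjoint sets. The probability that $X$ contains every member of some family in $\mathfrak F$ does not decrease if the events $\{A\subseteq X\}$ are replaced by independent events of probabilities $p^{|A|}$.
\end{lemma}

\begin{proof}
One site at a time, give each $A\in\cA$ containing the site its own independent copy of it. Condition on all other variables. If the event is still undecided, then before the change it has probability $p$. Afterwards it has probability at least $p$, since a family in $\mathfrak F$ uses at most one copy.
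\end{proof}

\section{Infection with pairs and triples of sites}\label{S:seeds}

\subsection{Seeds}

For a $2$-connected set $A$ of two or three sites, let $Q(A)$ be the set of sites lying in $\cR^t(A)$ for infinitely many $t$. Table~\ref{Tab} lists all cases; each entry is checked by applying $\cR$ at most three times. The ten triples in the first three rows on the right have all distances at most $2$, and the total of $\binom{12}{2}-2\cdot10=46$ triples confirms that the list is complete. In every case $Q(A)$ is empty or a rectangle, and $\cR^3(A)\subseteq Q(A)$.

\begin{table}[ht]
\centering
\begin{tabular}[t]{ccc}
other site&number&$Q(A)$\\\hline
$(1,0)$&2&$2\times1$\\
$(1,1)$&2&$2\times2$\\
$(2,0)$&2&empty
\end{tabular}
\qquad
\begin{tabular}[t]{ccc}
other sites&number&$Q(A)$\\\hline
$(1,0),(0,1)$&4&$2\times2$\\
$(1,0),(2,0)$&2&$3\times1$\\
$(1,1),(2,0)$&4&$3\times2$\\
$(1,0),(2,1)$&8&$3\times2$\\
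$(1,0),(3,0)$&4&$3\times1$\\
$(1,0),(0,2)$&8&$2\times2$\\
$(1,1),(2,2)$&2&$3\times3$\\
$(1,1),(3,1)$&8&$3\times2$\\
$(2,0),(0,2)$&4&$2\times2$\\
$(2,0),(4,0)$&2&empty
\end{tabular}
\caption{Each set $A$ consists of $(0,0)$ and the sites shown. The middle column counts its rotations and reflections, up to translation.}\label{Tab}
\end{table}

\begin{definition}
A \emph{small seed} is a set $A$ as above with $Q(A)\ne\emptyset$. A small seed with two sites is a \emph{tile}, and a tile whose sites are adjacent is a \emph{domino}. A \emph{large seed} is an $8$-connected set $A$ with $4\le|A|<\infty$ whose bounding rectangle, again denoted $Q(A)$, satisfies $\phi(Q(A))\le2|A|$. In both cases $Q(A)$ is the \emph{box} of the seed.
\end{definition}

Every seed has $\phi(Q(A))\le2|A|$, and at most $C^k$ seeds of size $k$ have a given site in their box. Up to translation, the numbers of small seeds whose boxes have width $1$, $2$ and $3$ are
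\begin{equation}\label{E:counts}
(1,3,0)\ \text{ for tiles},\qquad (3,26,15)\ \text{ for triples}.
\end{equation}
Also, $|B_2(A)\setminus A|=16$ for every tile $A$.

Small seeds give a sufficient condition for growth. For rectangles $R\subseteq R'$, write $R\leadsto R'$ if a rectangle containing $R'$ can be reached from $R$ by steps $U\mapsto U\vee\{\mathbf z\}$, where $d(U,\mathbf z)\le2$ and $\mathbf z$ lies in the box of a small seed contained in $X\cap B_{10}(R')$. This is an increasing event and a transitive relation. Call a site \emph{permanent} if it lies in $\cR^t(X)$ for all large $t$.

\begin{lemma}\label{L:absorb}
If all sites of $R$ are permanent and $R\leadsto R'$, then all sites of $R'$ are permanent.
\end{lemma}

\begin{proof}
Consider one step, with $U$ permanent. By monotonicity, $\mathbf z$ is infected infinitely often. A site that is infected infinitely often and has a permanent neighbour is permanent. If $d(U,\mathbf z)=2$, this applies first to a site adjacent to both $U$ and $\mathbf z$, and then to $\mathbf z$. Hence $\mathbf z$ is permanent in all cases. A site with two permanent neighbours is permanent, and so all of $U\vee\{\mathbf z\}$ is.
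\end{proof}

Small and large seeds together give a necessary condition.

\begin{definition}
A single seed \emph{assembles} its box. A larger family of pairwise disjoint seeds assembles $R$ if it splits into two families that assemble rectangles $S_1,S_2\ne R$ with $d(S_1,S_2)\le2$ and $S_1\vee S_2=R$. Let $\cI(R)$ be the event that $R$ is assembled by seeds contained in $X$, and $\cI_4(R)$ the event that it is assembled by such seeds with at least four sites in total.
\end{definition}

\begin{lemma}\label{L:assemble}
If $n\ge2$ and $X\subseteq[n]^2$ percolates, then $\cI([n]^2)$ holds.
\end{lemma}

\begin{proof}
Begin with the partition of $X$ into single sites. Repeatedly unite two parts if they are within distance $8$ and their bounding rectangles are within distance $2$. By \eqref{E:join}, each final part with at least four sites is a large seed.

For any part $A$, the set $\cR^t(A)$ lies in $B_t(A)$ and in the bounding rectangle of $A$. So, up to time $3$, the evolutions of different parts remain at distance at least $3$, and therefore $\cR^3(X)=\bigcup_A\cR^3(A)$. A site with no other site within distance $2$ has no effect on $\cR$. Hence, if $|A|\le3$, then $\cR^3(A)$ is empty or lies in the box of a small seed contained in $A$.

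Thus $\cR^3(X)$ is covered by the boxes of disjoint seeds. Starting with these boxes, repeatedly replace two rectangles within distance $2$ by their join, or discard one if it is contained in the other. The union of the final rectangles is mapped into itself by $\cR$. It therefore contains $[n]^2$, which must be one of them.
\end{proof}

\begin{lemma}\label{L:crude}
If $\phi(S)=m$, then
\[
\prob(\cI(S))\le(Cp\sqrt m)^{m/2}\qquad\text{and}\qquad\prob(\cI_4(S))\le(Cp\sqrt m)^{\max\{4,m/2\}}.
\]
Consequently, if $Y\ge1$ and $p\sqrt T\,Y^2=o(1)$, then
\begin{equation}\label{E:compound}
\sum_{m\le T}m^5Y^m\max_{\phi(S)=m}\prob(\cI_4(S))\le Cp^4Y^8 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:join}, a family assembling $S$ has at least $m/2$ sites. Let $\theta=c/\sqrt m$; it can be assumed that $p\le\theta$. The expected number of families of disjoint seeds in $X$ with boxes in $S$ and at least $k$ sites in total is at most
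\[
(p/\theta)^k\prod_{A:\,Q(A)\subseteq S}(1+\theta^{|A|})\le(p/\theta)^ke^{Cm^2\theta^2}\le(p/\theta)^ke^{Cm}.
\]
This gives the first two bounds. The term of index $m$ in \eqref{E:compound} is then at most $Cm^72^{-m}p^4Y^8$.
\end{proof}

\subsection{Properties of the functions}

Convexity of $g$ appears in \cite{CG}. A proof of the strict form is included here.

\begin{lemma}\label{L:functions}
\begin{enumerate}[(a)]
\item On $(0,\infty)$, $g'=-\omega$ and $g''>0$.
\item Let $1\le j\le3$. As $x\to0$,
\begin{gather*}
g=-\tfrac13\log(3x)+o(1),\qquad g_1\sim-\tfrac53(3x)^{-1/3},\qquad f=O(x^{-2/3}),\\
|g^{(j)}|=\Theta(x^{-j}),\qquad g_1^{(j)}=O(x^{-1/3-j}).
\end{gather*}
As $x\to\infty$, both $g$ and $|g^{(j)}|$ are $\Theta(e^{-11x})$, both $g_1$ and $g_1^{(j)}$ are $O(xe^{-11x})$, and $f=O(e^{-5x})$. On $(0,\infty)$, $g''\ge c\,\omega$ and $x\omega\le C$, and the logarithmic derivatives of $\omega$, $\tau$, $f$ and $\nu_1,\dots,\nu_4$ are $O(1+1/x)$.
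\item $0<\mu<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=\log r=g-4x$. The equation $F(\beta)=0$ reads $\alpha_1(g)=\alpha_2(\theta)$, where
\[
\alpha_1(g)=\log(1-e^{-g})+\tfrac34g,\qquad \alpha_2(\theta)=\tfrac{11}4\theta-\log(1+e^\theta+e^{2\theta}).
\]
Here $\alpha_1'=(3+\beta)/(4-4\beta)$, $\alpha_2'=(11+7r+3r^2)/(4\Sigma)$ and $\alpha_1'-\alpha_2'=\Delta/\Sigma$. Differentiating once gives $g'=-\omega$. Differentiating again shows that $g''$ has the sign of
\[
\frac{\alpha_2''}{(\alpha_2')^2}-\frac{\alpha_1''}{(\alpha_1')^2}=\frac{16\beta}{(3+\beta)^2}-\frac{16r(1+4r+r^2)}{(11+7r+3r^2)^2}.
\]
With $W=\beta^2+4v\beta+v^2$, this is the sign of $(11\beta^2+7v\beta+3v^2)^2-(3+\beta)^2vW$. Now $(3+\beta)^2v\le(3v+\beta)^2+9v(1-v)$, and
\[
(11\beta^2+7v\beta+3v^2)^2-(3v+\beta)^2W=81v^2\beta^2+144v\beta^3+120\beta^4 .
\]
Since $1-u^3\ge\frac34(1-v)$, equation \eqref{E:F} gives $\beta^3\ge\frac34(1-v)(\beta^2+v\beta+v^2)\ge\frac38(1-v)W$. So $9v(1-v)W\le24v\beta^3$, which proves (a).

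By the implicit function theorem, $\beta$ is analytic in $x^{1/3}$ near $x=0$, with $\beta\sim(3x)^{1/3}$, $r\sim1/\beta$ and $\Delta\sim3\beta$. It is also analytic in $u$ near $u=0$, with $1-\beta\sim1/\Delta\sim u^{11}$. The resulting series can be differentiated termwise, and (b) follows, using (a) and continuity for intermediate values of $x$.

For (c), finiteness follows from (b). As $\beta<1$, $g_1\le x(32+12r)/\Delta\le\frac{32}{11}x\omega$. Also $\int_0^\infty x\omega\,dx=\lambda$. Since $\omega$ is decreasing, $x^2\omega(x)\le2\lambda$, and so $\sqrt\omega\ge x\omega/\sqrt{2\lambda}$. Hence
\[
\mu\ge\sqrt{(2+\sqrt2)\lambda/2}-\tfrac{32}{11}\lambda .
\]
This is positive because $\lambda\le\pi^2/66$, a consequence of the bound $\beta\ge1-u^{11}$ from \cite{CG}.
\end{proof}

\subsection{Gaps in a strip}

Given $\brho=(\rho_1,\rho_2,\rho_3)$, consider a Poisson process of intervals of $\Z$ in which every interval with $k$ points has intensity $\rho_k$. Denote its law by $\prob_\brho$ and the union of its intervals by $V$. A \emph{gap} of $V$ in $[1,n]$ is a maximal run of at least two consecutive points of $[1,n]\setminus V$. A possibly empty family $\cJ$ of subintervals of $[1,n]$ is \emph{spread} if its members have $2$, $3$ or $4$ points and are at distance at least $L/2$ from each other and from $1$ and $n$.

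\begin{lemma}\label{L:cover}
\begin{enumerate}[(a)]
\item If $x>0$ and $\brho=(x,3x,0)$, then
\[
\prob_\brho(\text{no gap in }[1,n])\ge e^{-(n+1)g(x)},\qquad \prob_\brho(\text{no gap in }[1,n],\ n\in V)\le e^{-ng(x)} .
\]
\item Let $\delta^2/2\le x\le6\ell$, let $\brho=x(1-13p,\,3-22p,\,15p)+O(p^2\ell)$ and let $n\le2T_0$. If $\cJ$ is spread, then the set of gaps in $[1,n]$ equals $\cJ$ with probability
\begin{equation}\label{E:gaps}
\exp\Big(-n\hat g(x)+O\big(\delta^{-4}+p^{1/2}|\cJ|\big)\Big)\prod_{J\in\cJ}\nu_{|J|}(x).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The uncovered points form a renewal process. Given that $0$ is uncovered, $m$ is uncovered with probability $U_m$, where $U_0=1$,
\[
U_1=e^{-\rho_1-\rho_2-\rho_3},\qquad U_2=e^{-\rho_1-2\rho_2-2\rho_3},\qquad U_m=e^{-\rho_1-2\rho_2-3\rho_3}\quad(m\ge3).
\]
Let $a_m$ be the conditional probability that, in addition, there is no gap in $[0,m]$. Put $U(z)=\sum U_mz^m$ and $E(z)=1+U_1zU(z)$. The renewal steps have generating function $1-1/U(z)$, and steps of length one are to be forbidden, so
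\begin{equation}\label{E:gf}
\sum_{m\ge0}a_mz^m=\frac{1}{1/U(z)+U_1z}=\frac1{U_1z}\Big(1-\frac{1-z}{P(z)}\Big),
\end{equation}
where
\begin{equation}\label{E:P}
P(z)=(1-z)E(z)=(1-z)(1+U_1z+U_1^2z^2+U_1U_2z^3)+U_1U_3z^4 .
\end{equation}

Let $\mathcal E$ be the event that the set of gaps in $[1,n]$ is $\cJ$. Let $\mathcal E'\subseteq\mathcal E$ be the event that $-3$ and $n+4$ are uncovered and the set of gaps in $[-3,n+4]$ is $\cJ$. By the renewal property,
\begin{equation}\label{E:renewal}
\prob_\brho(\mathcal E')=U_3\prod_{j=0}^{|\cJ|}a_{n_j}\prod_{J\in\cJ}U_1^{|J|-1},
\end{equation}
where the $n_j$ are the successive distances between $-3$, the members of $\cJ$ and $n+4$. Consider the event that $-3$ and $n+4$ are uncovered, while the six points of $[-2,0]\cup[n+1,n+3]$ are covered by one-point intervals. It is independent of $\mathcal E$, and together with $\mathcal E$ it implies $\mathcal E'$. So $\prob_\brho(\mathcal E)/\prob_\brho(\mathcal E')$ is bounded independently of $n$, and in case (b) it is at most $p^{-C}$.

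Suppose first that $\brho=(x,3x,0)$. Then $P$ equals $P_0(z)=z^3F(1/z)$. With $\zeta=\beta z$,
\[
P_0(z)=1-b_1\zeta-b_2\zeta^2-b_3\zeta^3=(1-\zeta)\big(1+(b_2+b_3)\zeta+b_3\zeta^2\big),
\]
where $b_1=(1-v)/\beta$, $b_2=v(1-v)/\beta^2$ and $b_3=v^2(1-u^3)/\beta^3$ have sum $1$. By the Enestr\"om--Kakeya bound, the roots of the quadratic factor satisfy
\begin{equation}\label{E:roots}
|\zeta|\ge\min\{1/(1-b_1),\,1+b_2/b_3\}\ge1+(1-v).
\end{equation}
Also $zE'(z)=\Delta$ at $z_0=1/\beta$, so \eqref{E:gf} gives $a_m\sim\nu_1\beta^m$. Thus both probabilities in (a) are $\beta^{n+o(n)}$. The first is submultiplicative as a function of $n+1$, by independence, and the second is supermultiplicative in $n$, by Harris's Lemma. Part (a) follows.

In case (b), up to factors $1+O(p^2\ell)$,
\[
U_1=ve^{20px},\qquad U_1U_2=u^{11}e^{47px},\qquad U_1U_3=u^{11}e^{32px}.
\]
Since $1-v\ge\delta^2$, inequality \eqref{E:roots} gives $|P_0|\ge c\delta^6$ on the circle $|z|=z_0(1+\delta^2/2)$, while $P-P_0=O(p\delta^{-C})$ there. By Rouch\'e's theorem, $P$ has exactly one root $z_*$ inside the circle, and this root is real. Using $u^{11}z_0^3=\Sigma(z_0-1)$, the coefficient of $p$ in $E(z_0)$ is
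\[
x\big(20r+40r^2+47\Sigma(z_0-1)-32\Sigma z_0\big)=-\Delta g_1(x).
\]
As $-z_0P_0'(z_0)=b_1+2b_2+3b_3\ge1$, Taylor's theorem applied to $P$ yields
\[
\log z_*=g(x)+pg_1(x)+O(p^2\delta^{-C}).
\]
The pole at $z_*$ contributes $z_*^{-m}(z_*-1)/(-U_1z_*^2P'(z_*))$ to $a_m$. Solving $P(z_*)=0$ for the factor $1-z_*$ in \eqref{E:P} shows that $z_*-1=(z_0-1)(1+O(p\delta^{-C}))$, so this contribution is $\nu_1z_*^{-m}(1+O(p\delta^{-C}))$. Relative to it, the integral over the circle is at most $p^{-C}(1+\delta^2/3)^{-m}$. Therefore
\[
a_m=\nu_1z_*^{-m}\big(1+O(p^{1/2})\big)\qquad(m\ge L/2).
\]
If $n\ge L$, substitute this in \eqref{E:renewal} and use $\sum n_j+\sum(|J|-1)=n+7$ and $U_1z_*=r(1+O(p^{1/2}))$ to obtain \eqref{E:gaps}. If $n<L$, then $\cJ$ is empty, $(c\delta^2)^L\le\prob_\brho(\mathcal E)\le1$, and \eqref{E:gaps} holds trivially.
\end{proof}

The next lemma transfers these estimates to the set $X$. It is here that the clusters of three sites enter.

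\begin{lemma}\label{L:compare}
Let $p^{-1/2}\le h\le6\ell/p^2$ and $n\le h^{2/3}$. Let $V_X$ be the set of columns in $[1,n]$ that meet the box of a small seed contained in $X\cap(\Z\times[1,h])$. There are
\[
\brho^\pm=p^2h\,(1-13p,\,3-22p,\,15p)+O(p^2+p^4h)
\]
such that, for every $W\subseteq[1,n]$,
\[
\prob(V_X=W)\ge\tfrac12\prob_{\brho^-}(V\cap[1,n]=W).
\]
If $p^2h\ge\delta^2/2$, then also $\prob(V_X=W)\le2\prob_{\brho^+}(V\cap[1,n]=W)$.
\end{lemma}

\begin{proof}
Only the sites in $\Lambda=[-9,n+10]\times[1,h]$ matter, and $p^4|\Lambda|\le p^{1/2}$. Delete from $X\cap\Lambda$ the sites with no other site within distance $2$, and let $\cA(X)$ be the family of $4$-connected components of what remains. Call the possible components \emph{patterns}, and call a family of patterns \emph{compatible} if their mutual distances exceed $4$. The patterns with at most three sites are those of Table~\ref{Tab}. Every small seed in $X\cap\Lambda$ lies in one member of $\cA(X)$, so $V_X$ is a union of contributions from these members. A pattern $A$ with $|A|\le3$ contributes the columns of $Q(A)$, and a larger one contributes at most $4|A|$ columns.

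Let $z=p/(1-p)$, and let $\Xi(U)$ be the sum of $z^{|K|}$ over the sets $K\subseteq U$ with all distances greater than $2$. For compatible $\cA$,
\[
\prob(\cA(X)=\cA)=(1-p)^{|\Lambda|}\;\Xi\Big(\Lambda\setminus\bigcup_{A\in\cA}B_2(A)\Big)\prod_{A\in\cA}z^{|A|}.
\]
For $\mathbf x\in U$,
\[
\frac{\Xi(U)}{\Xi(U\setminus\{\mathbf x\})}=1+z\,\frac{\Xi(U\setminus B_2(\mathbf x))}{\Xi(U\setminus\{\mathbf x\})}=e^{p+O(p^2)},
\]
since the last ratio lies between $(1+z)^{-12}$ and $1$. The sets $B_2(A)$ are disjoint, so $\prob(\cA(X)=\cA)/\prob(\cA(X)=\emptyset)$ lies between the products over $\cA$ of the weights
\[
w^\pm(A)=p^{|A|}\exp\big(-p\,|\Lambda\cap B_2(A)\setminus A|\pm Cp^2|A|\big).
\]
Let $\Pi^\pm$ be Poisson processes of patterns with these intensities. Their total intensities differ by $O(p^4|\Lambda|)$, and each is compatible with probability $1-O(p^4|\Lambda|)$. Summing over $\cA$ to find $\prob(\cA(X)=\emptyset)$ gives, uniformly for compatible $\cA$,
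\begin{equation}\label{E:poisson}
(1-o(1))\,\prob(\Pi^-=\cA)\le\prob(\cA(X)=\cA)\le(1+o(1))\,\prob(\Pi^+=\cA).
\end{equation}
The boxes of the small seeds in $\Pi^\pm$ project to a Poisson process of intervals. By \eqref{E:counts}, its intensities on intervals meeting $[1,n]$ are
\[
\brho^\pm=hp^2(1-16p)(1,3,0)+hp^3(3,26,15)+O(p^2+p^4h),
\]
as in the statement.

For the lower bound, divide the patterns with at most three sites into classes of vertical translates, and condition on which classes are represented in $\Pi^-$. This determines $V$. The numbers of patterns in the represented classes are independent Poisson variables with parameters $O(\ell)$, conditioned to be positive. Their heights are independent, and each value has probability at most $2/h$. So the conditional expected number of incompatible pairs is $O((n+1)\ell^2/h)=o(1)$. Independently, there is no larger pattern with probability $1-o(1)$. Now apply \eqref{E:poisson}.

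For the upper bound, note that for $K\subseteq[1,n]$,
\[
\prob_{\brho^+}\big((V\cap[1,n])\cup K=W\big)\le(C\delta^{-2})^{|K|}\,\prob_{\brho^+}(V\cap[1,n]=W),
\]
because the event on the left is independent of the one-point intervals in $K$. Summing over the possible families of larger patterns in $\Pi^+$ therefore costs a factor of at most
\[
\exp\Big(\sum_{|A|\ge4}w^+(A)(C\delta^{-2})^{4|A|}\Big)\le\exp\big(p^4|\Lambda|\delta^{-C}\big)=1+o(1).\qedhere
\]
\end{proof}

\section{Growth at the corners}\label{S:corners}

Let $R\subseteq R'$ be rectangles. Number the sides of $R$ by $i\in\Z_4$, in the order east, north, west, south, and suppose that $R'$ extends $s_i$ lines beyond side $i$. These are the \emph{lines of side $i$}, numbered $1,\dots,s_i$ outwards. Write
\[
\bs=(s_1,\dots,s_4),\quad s=s_1+s_3,\quad t=s_2+s_4,\quad \dim(R)=(a,b),\quad (x,y)=p^2(a,b).
\]
In this section it is assumed that
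\begin{equation}\label{E:range}
\delta^2\le x,y\le5\ell,\qquad s+t\le2T_0 .
\end{equation}
The aim is to estimate the probability of a simplified form of growth from $R$ to $R'$.

\subsection{Ordering the lines}

A \emph{crossing} is a pair of lines of adjacent sides; there are $\chi(\bs)=st$ crossings. A \emph{labelling} gives some of the crossings a label, which is either one of the two \emph{orders} of its lines or a \emph{tie}. It is \emph{consistent} if the lines can be given real times that increase strictly along each side, satisfy all the orders strictly, and are equal on tied lines. It is \emph{sparse} if, on each side $i$, the lines in labelled crossings lie in $[L,s_i-L]$, and those from different labelled crossings are at least $L$ apart.

Give a labelling weight $w$ for each order and $w'$ for each tie, multiplied together, and let $Z(\bs)$ be the total weight of the consistent labellings.

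\begin{lemma}\label{L:count}
If $w,w'>0$ and $k=w+w'$ is sufficiently small, then for all $m\ge0$,
\[
\sum_{\bs:\,s+t=m}\frac{Z(\bs)}{(1+w)^{st}}=\exp\Big(m\sqrt{(2+\sqrt2)k}+O\big(mk+\log(m+2)\big)\Big).
\]
\end{lemma}

\begin{proof}
In a consistent labelling, the ties divide the lines into connected classes. Call a class \emph{final} if none of its lines is required, by a label or by the order along a side, to precede another line. If $\bs\ne0$, there is a final class, so the sum of $(-1)^{|\mathcal K|}$ over all sets $\mathcal K$ of final classes is zero.

A union of final classes consists of the last lines of the sides in some $I\subseteq\Z_4$. Let $e(I)$ be the number of crossings among these lines. The consistent labellings in which they form a union of final classes arise from three free choices. The other lines receive any consistent labelling. Each crossing containing exactly one of the lines is unlabelled, or is ordered with that line later. Each of the $e(I)$ remaining crossings is unlabelled or tied. The number of classes formed is $|I|$ minus the number of these ties, except that four ties give one class. Hence, for $\bs\ne0$,
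\[
\sum_{I}(-1)^{|I|}\Big((1-w')^{e(I)}-2(w')^4\mathbf 1_{\{|I|=4\}}\Big)(1+w)^{\chi(\bs)-\chi(\bs-\mathbf 1_I)-e(I)}Z(\bs-\mathbf 1_I)=0,
\]
where $Z$ vanishes at vectors with a negative entry. The sums in the lemma therefore have generating function $1/K(z)$ where, with $\theta=(1-w')/(1+w)$,
\begin{align*}
K(z)&=1-4z+(2+4\theta)z^2-4\theta^2z^3+\theta^4z^4-2\Big(\frac{w'z}{1+w}\Big)^4\\
&=(1-\theta z)^4-4(1-\theta)z(1-\theta z)^2+2(1-\theta)^2z^2-2\Big(\frac{w'z}{1+w}\Big)^4 .
\end{align*}
For bounded $\zeta$, $K(1-\zeta\sqrt k)=k^2\big(\zeta^4-4\zeta^2+2+O(\sqrt k)\big)$. So $K$ has four positive roots, namely $1\pm\sqrt{(2\pm\sqrt2)k}+O(k)$. If $z_1$ is the least of them, the coefficient of $z^m$ in $1/K(z)$ lies between $z_1^{-m}$ and $(m+1)^3z_1^{-m}$.
\end{proof}

\subsection{Growing by sides and corners}

The \emph{horizontal band} consists of the infinite rows meeting $R$, other than the top ten and the bottom ten. The \emph{vertical band} is defined likewise. Let $V_i$ be the set of lines of side $i$ that meet the box of a small seed of $X$ contained in the corresponding band. The four \emph{corners} are the parts of $R'$ lying in neither a row nor a column of $R$. The sets $V_1,\dots,V_4$ and the configuration in the corners are independent.

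The \emph{position} of a tile in a corner is the crossing formed by the first line that it meets on each of its two sides. A set of such tiles is \emph{sparse} if their positions are distinct and satisfy the condition for a sparse labelling.

\begin{definition}
A \emph{state} is a rectangle $U$ with $R\subseteq U\subseteq R'$; let $m_i$ be its last line on side $i$, or $0$ if there is none. A \emph{side move} increases $m_i<s_i$ by one, and is allowed if $m_i+1$ or $m_i+2$ belongs to $V_i\cup\{s_i+1\}$. A \emph{corner move} with a tile $A$ replaces $U$ by $U\vee Q(A)$, and is allowed if $d(U,Q(A))\le2$. Let $G(R,R')$ be the event that $R'$ can be reached from $R$ by side moves and by corner moves with tiles from some sparse set of tiles of $X$.
\end{definition}

Suppose that a tile in a corner occupies $k\in\{1,2\}$ lines of some side, the first being $j$. It \emph{bridges} an interval $J=[e+1,e+|J|]$ of that side, with \emph{offset} $d=j-e$, if
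\[
0\le d\le2\qquad\text{and}\qquad 2\le|J|\le d+k .
\]
A \emph{scheme} is a sparse set of tiles, each \emph{marked} on one or both of its sides with an interval that it bridges. When a tile has two marks, their offsets are required to have sum at most $2$.

A scheme defines a sparse labelling of the positions of its tiles. A tile with two marks gives a tie. A tile with one mark gives the order in which the line on the marked side is later. The scheme is \emph{consistent} if this labelling is.

\begin{lemma}\label{L:scheme}
The event $G(R,R')$ occurs if and only if there is a consistent scheme whose tiles lie in $X$ and whose marks on each side $i$ are exactly the gaps of $V_i$ in $[1,s_i]$.
\end{lemma}

\begin{proof}
Take a sequence of moves from $R$ to $R'$, and a gap $J=[e+1,e+|J|]$ on side $i$. The first move that makes $m_i>e$ must be a corner move, with a tile satisfying $j\le e+2$ and $j+k-1\ge e+1$. If at least two lines of $J$ were then left, a second tile would be needed within a few lines of the first, contrary to sparseness. So the tile bridges $J$, and is marked with it. No tile meets two gaps of the same side. Discard the tiles without a mark.

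Just before a tile with two marks is first used, neither of its gaps has been entered. Its distance from the state is then at least the sum of its offsets, so this sum is at most $2$. The marked tiles thus form a scheme.

To see that it is consistent, number the moves and assign times to the two lines in the position of each tile. A line on a marked side receives the time at which the tile is first used. A line $j$ on an unmarked side receives the time at which that side first reaches or passes $j-2$, which is strictly earlier. A move advances a side by at most three lines, so by sparseness these times increase strictly along each side. They extend to the other lines by interpolation.

Conversely, given a consistent scheme, treat the labelled lines in order of time, with tied lines treated together. For a line $j$ on an unmarked side, advance that side to $j+3$ by side moves. For a tile with one mark, advance the marked side to the last line before the gap. The other side has already passed the tile, so the tile is at distance $d\le2$ and can be used. For a tile with two marks, advance both sides to their gaps. The distance is the sum of the offsets, so again the tile can be used. At most one line of a bridged gap remains, and there are no other gaps, so all the side moves required here are allowed. Further side moves lead to $R'$.
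\end{proof}

\begin{proposition}\label{P:step}
Assume \eqref{E:range}. For $\xi\in[\delta^2,5\ell]$, say that $R$ is \emph{close to $\xi$} if $|x-\xi|$ and $|y-\xi|$ are at most $p^{1/10}$, and set
\[
\Omega=-s\hat g(y)-t\hat g(x)+p^2\omega(\xi)st+pf(\xi)(s+t).
\]
\begin{enumerate}[(a)]
\item If $R$ is close to $\xi$, then $\prob(G(R,R'))\le\exp(\Omega+C\delta^{-4})$.
\item For each $\xi$ there is a vector with sum $T_0$ such that, if $\bs$ is any cyclic shift of it and $R$ is close to $\xi$, then $\prob(R\leadsto R')\ge\exp(\Omega-C\delta^{-4})$.
\item If $x\ge y$, then $\prob(G(R,R'))\le\exp\big(-s\hat g(y)-t\hat g(x)+p^{1/2}\omega(y)s+C\delta^{-4}\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
An upper bound for $\prob(G(R,R'))$ is given by summing over the schemes in Lemma~\ref{L:scheme}. For a lower bound, require also that no other tile of $X$ in a corner meets a line of a mark. The events for different schemes are then disjoint. Given that the tiles of the scheme are present, Harris's Lemma shows that this requirement costs a factor $1-O(p+p^2T_0)$ for each of them.

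The marks on each side form a spread family. Lemmas~\ref{L:cover}(b) and~\ref{L:compare} therefore give
\begin{equation}\label{E:schemes}
\prob(G(R,R'))=e^{-s\hat g(y)-t\hat g(x)+O(\delta^{-4})}\sum_{\substack{\text{consistent}\\\text{schemes}}}\ \prod_{\text{tiles}}\Big(p^2\big(1+O(p^{1/2})\big)\prod_{\text{marks }J}\nu_{|J|}\Big).
\end{equation}
Here $\nu_{|J|}$ is evaluated at $y$ on sides $1$ and $3$, and at $x$ on sides $2$ and $4$. By Lemma~\ref{L:functions}(b), the twenty lines omitted from each band affect only the error terms.

Suppose that $R$ is close to $\xi$. All the $\nu_j$ can then be evaluated at $\xi$, with relative error $O(p^{1/20})$. Fix the labelling and sum over tiles and marks. Put $\sigma_j=\nu_2+\dots+\nu_j$, with $\sigma_1=0$. The marks of offset $d$ on a side where the tile occupies $k$ lines have total weight $\sigma_{d+k}$. At a given position there are two tiles with $2\times2$ boxes and one domino in each direction. So an order has weight $p^2$ times
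\[
(\sigma_2+\sigma_3)+3(\sigma_2+\sigma_3+\sigma_4)=\nu_2(11+7r+3r^2)=\omega,
\]
and a tie has weight $p^2$ times
\[
2(\sigma_2^2+2\sigma_2\sigma_3+2\sigma_2\sigma_4+\sigma_3^2)+2(\sigma_2^2+2\sigma_2\sigma_3)=\nu_2^2(18+16r+6r^2)=\tau .
\]
The sum in \eqref{E:schemes} thus lies between the total weights of the sparse consistent labellings for the two choices
\[
(w,w')=p^2(1\pm Cp^{1/20})\big(\omega(\xi),\tau(\xi)\big).
\]
For either choice, $(1+w)^{st}=\exp(p^2\omega(\xi)st+o(1))$, and the exponent in Lemma~\ref{L:count} is $pf(\xi)(s+t)+O(\ell)$. This proves (a).

For (b), take the smaller weights. There are at most $(T_0+1)^3$ vectors with sum $T_0$, so by Lemma~\ref{L:count} one of them has
\[
Z(\bs)\ge\exp\big(p^2\omega(\xi)st+pf(\xi)T_0-C\ell\big),
\]
and so do its cyclic shifts. To restrict to sparse labellings, label the crossings independently, with probabilities proportional to $1,w,w,w'$ for no label, the two orders and a tie. Sparseness is a decreasing property of the set of labelled crossings. The conditional probability of consistency, given that set, is a decreasing function of it. By Harris's Lemma, the sparse labellings make up a fraction of $Z(\bs)$ that is at least
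\[
\prob(\text{sparse})\ge1-CLT_0(w+w')-CLT_0^3(w+w')^2=1-o(1).
\]
Finally, $G(R,R')$ implies $R\leadsto R'$ if line $s_i+1$ of each side contains a domino within the band. By Harris's Lemma, this costs a factor of at most $(C\delta^{-2})^4$.

For (c), note that $\nu_j\le\omega$ for $j\ge2$, that $\omega$ is decreasing, and that $\omega(y)\le C\delta^{-2}$. Ignoring consistency, the sum in \eqref{E:schemes} is at most $\exp(Cp^2\delta^{-2}\omega(y)st)\le\exp(p^{1/2}\omega(y)s)$.
\end{proof}

\section{Lower bound for probability of percolation}\label{S:lb}

The steps of Proposition~\ref{P:step}(b) are now joined together to produce a large square.

\begin{lemma}\label{L:droplet}
Let $N'=\lceil p^{-5}\rceil$. With probability at least $\exp(-2M(p)-\delta^{1/4}/p)$, the process started from $X\cap[-2N',2N']^2$ has a square of side $N'$ consisting of permanent sites.
\end{lemma}

\begin{proof}
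All the events used are increasing, so by Harris's Lemma their probabilities can be multiplied. First, infect one row and one column of a square of side $\lceil\delta/p\rceil$ at the origin. This makes the square permanent and has probability at least $e^{-C\ell\delta/p}$. By Lemma~\ref{L:absorb}, it remains to enlarge the square by the relation $\leadsto$.

While the side $h$ is at most $\delta/p^2$, add $k=\lfloor\sqrt h\rfloor$ lines to the east and to the north. It suffices that, in each direction, the boxes of small seeds in the adjoining strip leave no gap in the next $k$ lines and that the following line contains a domino. Apply Lemmas~\ref{L:compare} and~\ref{L:cover}(a), noting that $\brho^-\ge(x',3x',0)$ with $x'=p^2h(1-Cp-C/h)$. Since $x\omega(x)\le C$, the step has probability at least
\[
p^Ce^{-2kg(p^2h)}\ge p^{C}\exp\Big(-\frac2{p^2}\int_{p^2h}^{p^2(h+k)}g\Big).
\]
There are $O(\sqrt\delta/p)$ such steps.

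Next, while $h<N$, put $\xi=p^2h$ and apply Proposition~\ref{P:step}(b) twice, first with $(s_1,s_2,s_3,s_4)$ and then with $(s_2,s_3,s_4,s_1)$. The result is a square of side $h+T_0$. The two exponents have sum
\begin{multline*}
-T_0\hat g(\xi)-s\hat g(\xi+p^2s)-t\hat g(\xi+p^2t)+2p^2\omega(\xi)st+2pf(\xi)T_0-O(\delta^{-4})\\
=-2T_0\hat g(\xi)+p^2\omega(\xi)T_0^2+2pf(\xi)T_0-O(\delta^{-4})
=-\frac2{p^2}\int_\xi^{\xi+p^2T_0}(\hat g-pf)-O(\delta^{-4}),
\end{multline*}
by Taylor's theorem and Lemma~\ref{L:functions}. There are $O(\ell\delta^6/p)$ of these double steps.

From side $N$ onwards, add one row and one column at a time, each containing a domino. This has probability at least $\prod_{h\ge N}\big(1-(1-p^2)^{\lfloor h/2\rfloor}\big)^2\ge c$.

The integral of $|f-g_1|$ outside $[2\delta,4\ell]$ is $O(\delta^{1/3})$. Hence the product of all these probabilities is at least $\exp(-2M(p)-C\delta^{1/3}/p)$.
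\end{proof}

\begin{theorem}\label{T:lb}
If $p\to0$ and $M(p)+\delta^{1/5}/p\le\log n\le p^{-2}$, then $I(n,p)\to1$.
\end{theorem}

\begin{proof}
The grid contains at least $cn^2p^{10}$ disjoint translates of $[-2N',2N']^2$. By Lemma~\ref{L:droplet} and independence, with high probability one of them produces a permanent square of side $N'$. With probability at least $1-2n^2e^{-p^{-3}/3}$, every horizontal or vertical segment of $N'$ sites in $[n]^2$ contains a domino. When both events occur, the square grows line by line to fill the grid.
\end{proof}

\section{Upper bound for probability of percolation}\label{S:ub}

By Lemma~\ref{L:assemble}, it is enough to bound the probabilities $\prob(\cI(R))$. First, bounds are given for a short stretch of growth, and these are then combined by induction.

\subsection{Growing rectangles}

The notation $a,b,s,t,x,y$ for a pair $R\subseteq R'$ is that of Section~\ref{S:corners}.

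\begin{definition}
Let $D_T(R,R')$ be the event that there is a chain $R=U_0\subsetneq\dots\subsetneq U_k=R'$ in which $U_j=U_{j-1}\vee S_j$, $d(U_{j-1},S_j)\le2$ and $\phi(S_j)\le T$, and the events $\cI(S_j)$ occur disjointly.
\end{definition}

Each $S_j$ is either the box of one small seed or is \emph{compound}, meaning that the seeds assembling it witness $\cI_4(S_j)$. Since one of its extreme sites lies in $R'\setminus R$, there are at most $4|R'\setminus R|$ positions for an $S_j$ of given dimensions.

\begin{lemma}\label{L:local}
Under the assumption \eqref{E:range}, $\prob(D_{T_0}(R,R'))\le2\,\prob(G(R,R'))$.
\end{lemma}

\begin{proof}
Call a tile \emph{admissible} if it lies in a corner and forms a sparse set on its own. Given a chain, choose a maximal collection of disjoint pairs among its admissible tiles such that no pair is sparse. The other admissible tiles form a sparse set. The \emph{exceptional objects} of the chain are
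\begin{enumerate}[(i)]
\item the compound rectangles,
\item the small seeds of three sites that are not contained in a band,
\item the tiles that are neither admissible nor contained in a band, and
\item the chosen pairs of tiles.
\end{enumerate}
Let $K$ be the set of lines, of all four sides, that meet the rectangles of exceptional objects. Let $G_K$ be the event $G(R,R')$ with the lines of $K$ added to the sets $V_i$. On each side, all the lines added by a step of the chain meet $S_j$, except perhaps the first. So every step by an exceptional object, or by a seed in a band, can be replaced by side moves. Hence $G_K$ occurs, disjointly from the exceptional objects.

Each line belongs to its set $V_i$ with probability at least $1/Y$, where $Y=C\delta^{-2}$. By Harris's Lemma, $\prob(G_K)\le Y^{|K|}\prob(G(R,R'))$. The BK inequality and a sum over the sets of exceptional objects give
\[
\prob(D_{T_0}(R,R'))\le\prob(G(R,R'))\exp\Big(\sum_O\prob(O\text{ is present})\,Y^{\phi(O)}\Big),
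\]
where $\phi(O)$ is the total semi-perimeter of the object $O$. Using \eqref{E:compound} for the first type, the four types contribute at most a constant times
\[
T_0N\,p^4Y^8,\qquad T_0^2\,p^3Y^6,\qquad LT_0\,p^2Y^4,\qquad LT_0^3\,p^4Y^8
\]
to the sum. Each of these is at most $p\,\delta^{-C}=o(1)$.
\end{proof}

For smaller rectangles a rougher bound suffices. The point is that a tile in a corner adds at most four lines in total, whereas two tiles on the sides can add six. Put $q=-\log(1-p^2)$.

\begin{lemma}\label{L:smallstep}
Let $h=\lng(R')\le\delta/p^2$, $\bar x=p^2h+x_0$ and $T=\lceil\bar x^{3/4}/p\rceil$. Suppose that $\sht(R)\ge10$ and $s+t\le2T$. If $0\le\gamma_1\le g(qb)$, $0\le\gamma_2\le g(qa)$ and $Y=e^{\max\{\gamma_1,\gamma_2\}}\le\ell\,\bar x^{-1/3}$, then
\[
\prob(D_T(R,R'))\le2e^{-\gamma_1s-\gamma_2t}.
\]
\end{lemma}

\begin{proof}
Call a step of the chain \emph{ordinary} if it uses a tile lying within the rows of $R$ or within the columns of $R$. For every other step, record its small seed or compound rectangle, and the interval of lines that it adds on each side. Each such interval ends at an edge of $S_j$, so there are at most $(\phi(S_j)+1)^4$ choices for the intervals. By \eqref{E:join} they contain at most $\phi(S_j)$ lines in total. They contain at most four lines for a triple whose box lies within the rows or the columns of $R$.

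The remaining lines form maximal intervals, each crossed by its own ordinary steps. The tiles of these steps are disjoint, leave no gap in the interval, and cover its last line. By Lemmas~\ref{L:split} and~\ref{L:cover}(a), such tiles exist for an interval of $m$ columns with probability at most $e^{-mg(qb)}\le e^{-m\gamma_1}$, and similarly for rows. The BK inequality and a sum over the records give $\prob(D_T(R,R'))\le e^{-\gamma_1s-\gamma_2t+W}$, where
\[
W\le C\big(T^2p^2Y^4+T^2p^3Y^6+Th\,p^3Y^4+Th\,p^4Y^8\big).
\]
The four terms come from tiles and triples whose boxes meet a corner, other triples, and compound rectangles. Inequality \eqref{E:compound} applies because $p\sqrt T\,Y^2\le C\ell^2p^{1/2}\bar x^{-7/24}$ and $p^{1+\eta}\le\bar x\le2\delta$. Since $pY^2\le1$,
\[
W\le C\ell^8\big(\bar x^{1/6}+\bar x^{5/12}+p\,\bar x^{-11/12}\big)=o(1).\qedhere
\]
\end{proof}

\subsection{A potential for rectangles}

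The function $\hat g$ is now lowered near zero, so that Lemma~\ref{L:crude} can start the induction, while enough convexity is kept to make mergers expensive. Set
\[
\tilde g(x)=\Big(1-\frac1\ell\Big)g(x+x_0)+\frac1\ell\,g(x)+p\,g_1(x+x_0).
\]
The following properties on $(0,11\ell]$ are immediate from Lemma~\ref{L:functions}. The function $\tilde g$ is positive and decreasing, and
\begin{gather}
\tilde g''(x)\ge\tfrac12g''(x+x_0)+g''(x)/\ell,\label{E:convex}\\
\tilde g(x)\le g(x)-p\quad(x\le\delta),\qquad\qquad \tilde g(x)\le\hat g(x)+p^2\delta^{-C}\quad(x\ge\delta^2).\label{E:below}
\end{gather}
Moreover, for $x\ge p^2$, both $\tilde g(x)$ and $x^{-1}\int_0^x\tilde g$ equal $\frac13\log^+\frac1{x+x_0}+O(1)$.

Put $H(x)=2\int_0^x\tilde g-x\tilde g(x)$, and define a symmetric function by
\[
\Phi(x,y)=H(x)+y\,\tilde g(x)\qquad(x\ge y).
\]
By the last property of $\tilde g$, for $x\ge y\ge p^2$,
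\begin{equation}\label{E:Phisize}
\Phi(x,y)\le(x+y)\Big(\tfrac13\log^+\frac1{x+x_0}+C\Big)\le0.34\,\ell\,(x+y).
\end{equation}

\begin{lemma}\label{L:Phi}
The function $\Phi$ is continuously differentiable and increasing in each variable, with
\begin{equation}\label{E:partial}
\frac{\partial\Phi}{\partial x}(x,y)=\tilde g(y)-\int_y^{\max\{x,y\}}(\xi-y)\,\tilde g''(\xi)\,d\xi\le\tilde g(y).
\end{equation}
If $\mathbf a,\mathbf b\in(0,5\ell]^2$ and $\|\mathbf b\|_\infty\le\|\mathbf a\|_\infty$, then
\begin{equation}\label{E:subadd}
\Phi(\mathbf a)+\Phi(\mathbf b)\ge\Phi(\mathbf a+\mathbf b)+c\,\|\mathbf b\|_\infty/\ell^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $x\ge y$, the two partial derivatives are $\tilde g(x)+(y-x)\tilde g'(x)$ and $\tilde g(x)$. They are positive and agree on the diagonal, and integration by parts gives \eqref{E:partial}.

Next, $H'=\tilde g-x\tilde g'\ge\tilde g$, and $H'$ is decreasing since $H''=-x\tilde g''$. Let $m\ge m'$ be the coordinates of $\mathbf b$. At each point of the segment from $\mathbf a$ to $\mathbf a+\mathbf b$, one partial derivative is at most $\tilde g(m)$ and the other is at most $H'(m)$. Hence $\Phi(\mathbf a+\mathbf b)-\Phi(\mathbf a)\le mH'(m)+m'\tilde g(m)$. By \eqref{E:convex}, this is less than $\Phi(\mathbf b)$ by
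\[
H(m)-mH'(m)=\int_0^m\xi^2\tilde g''(\xi)\,d\xi\ge\frac{c\min\{m,1\}}{\ell}\ge\frac{c\,m}{5\ell^2}.\qedhere
\]
\end{proof}

The gain from the corners, and an allowance for errors, are subtracted from $\Phi$ as follows. Set
\[
\psi(\xi)=pf(\xi+x_0)+2p\delta+2p\ell^2(\xi+x_0)^{-3/4}\mathbf 1_{\{\xi\le\delta\}},\qquad \Gamma(m)=\int_0^m\psi(p^2k/2)\,dk,
\]
so that $0<\psi\le p^{1/5}$, and define
\[
\Psi(R)=p^{-2}\,\Phi\big(p^2\dim(R)\big)-\Gamma(\phi(R)).
\]

Call a rectangle $R'$ \emph{regular} if $p^{-3/5}<\phi(R')\le N$ and $\sht(R')\ge\lng(R')/\ell^2$. For a regular $R'$, put $\bar x=p^2\lng(R')+x_0$ and
\[
(T,E)=\begin{cases}\big(\lceil\bar x^{3/4}/p\rceil,\ \ell^2\big)&\text{if }\lng(R')\le\delta/p^2,\\ \big(T_0,\ \delta^{-5}\big)&\text{otherwise.}\end{cases}
\]
In both cases, $T=o(\sht(R'))$ and $\ell^2\le E\le p^{1/5}T$.

\begin{lemma}\label{L:onestep}
If $R'$ is regular, $R\subseteq R'$ and $s+t\le2T$, then
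\[
\prob(D_T(R,R'))\le\exp\big(\Psi(R)-\Psi(R')+E-2E(s+t)/T\big).
\]
\end{lemma}

\begin{proof}
Let $\Phi_*$ and $\Gamma_*$ be the increases of $p^{-2}\Phi$ and of $\Gamma$ from $R$ to $R'$, so that $\Psi(R')-\Psi(R)=\Phi_*-\Gamma_*$. Integrating \eqref{E:partial}, first horizontally and then vertically, gives
\begin{equation}\label{E:increment}
\Phi_*\le s\tilde g(y)+t\tilde g(x+p^2s)\le s\tilde g(y)+t\tilde g(x).
\end{equation}

\noindent\textbf{Case 1:} $\lng(R')\le\delta/p^2$. Take $\gamma_1=\tilde g(y)$ and $\gamma_2=\tilde g(x)$. Since $g(qb)\ge g(y)-Cp^2$, \eqref{E:below} gives $\gamma_1\le g(qb)$, and likewise $\gamma_2\le g(qa)$. Also $e^{\gamma_i}\le C(\ell^2/\bar x)^{1/3}$. By Lemma~\ref{L:smallstep}, $\prob(D_T(R,R'))\le2e^{-\Phi_*}$. The last term of $\psi$ gives $\Gamma_*\ge2E(s+t)/T$, and the bound follows.

In the remaining cases \eqref{E:range} holds, so Lemma~\ref{L:local} applies. The term $2p\delta$ of $\psi$ contributes at least $2E(s+t)/T$ to $\Gamma_*$. By symmetry, assume that $x\ge y$.

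\noindent\textbf{Case 2:} $x-y\le p^{1/10}$. By \eqref{E:increment}, \eqref{E:below} and Taylor's theorem,
\[
\Phi_*\le s\hat g(y)+t\hat g(x)-p^2\omega(x)st+1 .
\]
The first term of $\psi$ contributes at least $pf(x)(s+t)-1$ to $\Gamma_*$. The bound follows from Proposition~\ref{P:step}(a) with $\xi=x$, since $\delta^{-4}=o(E)$.

\noindent\textbf{Case 3:} $x-y>p^{1/10}$. By \eqref{E:convex} and Lemma~\ref{L:functions}(b), $\tilde g''\ge c\,\omega(y)$ on $[y,y+p^{1/10}]$. Keeping the integral in \eqref{E:partial} therefore gives
\[
\Phi_*\le s\hat g(y)+t\hat g(x)-c\,p^{1/5}\omega(y)s+1,
\]
and the bound follows from Proposition~\ref{P:step}(c).
\end{proof}

\begin{theorem}\label{T:span}
Every rectangle $R'$ with $\phi(R')\le N$ satisfies $\prob(\cI(R'))\le e^{-\Psi(R')}$.
\end{theorem}

\begin{proof}
If $\phi(R')\le p^{-3/5}$, then Lemma~\ref{L:crude} gives $\prob(\cI(R'))\le(Cp^{0.35})^{\phi(R')}$, which is enough by \eqref{E:Phisize}.

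Suppose next that $R'$ has $h$ columns and fewer than $h/\ell^2$ rows. Put $\xi=(p^2h+x_0)/\ell^2$, so that $p^{1.1}\le\xi\le6/\ell$, and put $Y=c\,\xi^{-1/3}\geq 1$, with $c$ small. If $\cI(R')$ holds, then the columns of $R'$ can be crossed from left to right by a sequence of disjoint seeds with boxes in $R'$, each advancing the last column reached by at most one more than the width of its box. A seed of $k$ sites advances it by at most $3$ if $k=2$, by at most $4$ if $k=3$, and by at most $2k$ in general. The sum of $p^{|A|}Y^{j}$ over the choices for the next seed $A$, where $j$ is its advance, is at most
\[
C\xi\,(Y^3+pY^4+p^2Y^8)\le\tfrac12 .
\]
Hence $\prob(\cI(R'))\le Y^{-h}$. As $\log Y\ge\frac13\log^+\frac{1}{p^2h+x_0}+\frac13\log\ell-C$, this is again enough by \eqref{E:Phisize}.

For regular $R'$, the proof is by induction on $\phi(R')$. Take an assembly of $R'$ and descend through it, starting with $R=R'$. As long as $\phi(R')-\phi(R)<T$ and $R=S_1\vee S_2$ with $\phi(S_2)\le T$, replace $R$ by $S_1$. When this stops, $\phi(R')-\phi(R)\le2T$, the event $D_T(R,R')$ occurs disjointly from the assembly of $R$, and one of the following holds.

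\noindent\textbf{Case 1:} $\phi(R')-\phi(R)\ge T$. For a given $R$, the BK inequality, the induction hypothesis and Lemma~\ref{L:onestep} bound the probability by $e^{-\Psi(R')-E}$.

\noindent\textbf{Case 2:} $R=S_1\vee S_2$ with $\phi(S_1),\phi(S_2)>T$. Suppose that $\lng(S_2)\le\lng(S_1)$. The partial derivatives of $\Phi$ are $O(\ell)$ when both variables are at least $p^2$, and $\Gamma(\phi(S_1))\le\Gamma(\phi(R))$. So \eqref{E:join} and \eqref{E:subadd} give
\[
\Psi(S_1)+\Psi(S_2)-\Psi(R)\ge c\,\phi(S_2)/\ell^2-C\ell-p^{1/5}\phi(S_2)\ge2E .
\]
For given $S_1$ and $S_2$, the probability is again at most $e^{-\Psi(R')-E}$.

\noindent\textbf{Case 3:} $R$ is the box of a single seed. This has probability at most $(Cp)^{\phi(R)/2}$, which is at most $e^{-\Psi(R)-2E}$ by \eqref{E:Phisize}. The same bound follows.

There are at most $N^{C}$ choices of rectangles in the three cases, and $N^Ce^{-E}\le1$ because $E\ge\ell^2$. This completes the induction.
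\end{proof}

\begin{theorem}\label{T:ub}
If $p\to0$, $n\ge N$ and $\log n\le M(p)-\delta^{1/5}/p$, then $I(n,p)\to0$.
\end{theorem}

\begin{proof}
If $X\cap[n]^2$ percolates, then $[n]^2$ is assembled, by Lemma~\ref{L:assemble}. As in the argument of Aizenman and Lebowitz \cite{AL}, descend through the assembly, always taking the rectangle with the larger semi-perimeter. By \eqref{E:join}, this leads either to a seed with more than $N/2$ sites, or to an assembled rectangle $R$ with $N/2<\phi(R)\le N$. The first outcome has probability at most $n^2(Cp)^{N/2}=o(1)$.

For a rectangle of the second kind, $x=p^2\lng(R)$ lies in $[\ell,5\ell]$. By Lemma~\ref{L:functions}(b),
\[
H(x)\ge2\lambda+2p\int_0^\infty g_1-C\ell p\delta\qquad\text{and}\qquad \Gamma(N)\le\frac2p\int_0^\infty f+\frac{C\ell^2\delta^{1/4}}{p}.
\]
Thus $\Psi(R)\ge2M(p)-\delta^{1/5}/p$. By Theorem~\ref{T:span}, the second outcome has probability at most
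\[
n^2N^2\exp\big(-2M(p)+\delta^{1/5}/p\big)\le N^2\exp\big(-\delta^{1/5}/p\big)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} and Corollary~\ref{C:main}]
Take $\varepsilon_0=\eta/20$. By monotonicity, it suffices to consider
\[
p=\sqrt{\frac\lambda{\log n}}-\frac{\mu}{2\log n}\pm(\log n)^{-1-\varepsilon_0}.
\]
For these values,
\[
M(p)=\log n\mp2\lambda^{-1/2}(\log n)^{1/2-\varepsilon_0}+O(1),
\]
while $\delta^{1/5}/p=O\big((\log n)^{1/2-2\varepsilon_0}\big)$. So Theorem~\ref{T:lb} applies to the larger value and Theorem~\ref{T:ub} to the smaller one. In particular, for large $n$ the critical probability lies between the two.
\end{proof}

No attempt has been made to optimize $\varepsilon_0$, and the order of the third term of $p_c([n]^2,\cR)$ is left open.

\end{document}
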